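\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[Stable hypersurfaces of zero scalar curvature]{A Bernstein theorem for stable hypersurfaces of zero scalar curvature in $\bR^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete stable hypersurface of zero scalar curvature in $\bR^4$ or $\bR^5$ is a cylinder over a plane curve, provided its total mean curvature on balls of radius $R$ is $o(R^{7/2})$. The scale-invariant growth rate in $\bR^5$ is $R^3$. No bound on the curvature, no sign for the mean curvature and no ellipticity condition is assumed. As an application, the level sets of a function on $\bR^5$ without critical points are such cylinders whenever they are mean convex and scalar-flat. The main ingredient is a Jacobi inequality for the third mean curvature. It leads to an integral curvature estimate of Schoen--Simon--Yau type that remains valid where the equation degenerates.
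\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge3$, and let $S_k(\kappa)$ be the $k$-th elementary symmetric polynomial of the principal curvatures of a hypersurface. The asymptotic Plateau problem of Guan and Spruck \cite{GS} asks for a complete hypersurface of constant $S_k$ in $\bH^{n+1}$ with a given boundary at infinity. For mean-convex boundaries, the case of scalar curvature was treated by Wang \cite{Wang} and the general case by Mei and Yan \cite{MY}; see also \cite{Wang2}. Mean convexity is used to bound the gradient, and the curvature estimates depend on that bound. The same dependence is present in the interior estimate of Qiu and Yan \cite{QY}, which builds on the work of Li and Wu \cite{LW}.

Without a gradient bound, one is led to rescale at points of large curvature. For $k=2$ the limiting equation is
\begin{equation}\label{eq}
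S_2(\kappa[\Sigma])=0,\qquad \Sigma^n\subset\bR^{n+1}.
\end{equation}
Its solutions are the critical points of the total mean curvature \cite{Reilly}. They play the role that minimal hypersurfaces play for the mean curvature equation. The trivial solutions are the cylinders $\gamma\times\bR^{n-1}$ over arbitrary plane curves, and the Bernstein problem takes the following form.

\begin{quote}
In which dimensions must a complete stable solution of \eqref{eq} be a cylinder over a plane curve?
\end{quote}

Let $A$ be the shape operator, and write
\[
H=S_1,\qquad F^{ij}=Hg^{ij}-h^{ij},\qquad V=-3S_3.
\]
Equation \eqref{eq} is elliptic exactly on the open set $U=\{S_3\ne0\}$; see \cite{HL} and Lemma \ref{basic}. On $U$ we choose the normal so that $H>0$, and then $V>0$. We call $\Sigma$ \emph{stable} if
\begin{equation}\label{stable}
\int_U V\varphi^2\le\int_U F^{ij}\varphi_i\varphi_j\qquad\text{for all }\varphi\in C_c^\infty(U).
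\end{equation}
This is the usual second variation inequality, required only where the equation is elliptic. It holds if $\Sigma$ has a positive Jacobi field, and in particular for every graph.

Alencar, do Carmo and Elbert \cite{ACE} conjectured that $\bR^4$ contains no complete stable solution with $U=\Sigma$. This is known for proper hypersurfaces of finite total curvature \cite{CE}; see also \cite{ASZ}. It is also known under polynomial growth conditions if $V/H^3$ \cite{Neto} or $V$ \cite{ACN} is bounded away from zero. Our main result needs no lower bound of this kind and holds one dimension higher.

\begin{theorem}\label{main}
Let $n\in\{3,4\}$, and let $\Sigma$ be a smooth, connected, complete, stable immersed hypersurface of $\bR^{n+1}$ with zero scalar curvature. Suppose that, for the geodesic balls $B_R$ about some point,
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-7/2}\int_{B_R}|H|=0.
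\end{equation}
Then $\Sigma$ is a cylinder over a plane curve.
\end{theorem}

The scale-invariant size of $\int_{B_R}|H|$ is $R^{n-1}$. For $n=3$ and growth $R^2$, a logarithmic cutoff in \eqref{stable} already gives the conclusion. For $n=4$ that argument fails at the scale-invariant rate. There Theorem \ref{main} is the counterpart of the theorem of Schoen, Simon and Yau \cite{SSY} on stable minimal hypersurfaces with Euclidean volume growth.

The growth condition is automatic for the leaves of a foliation. Let $K_k=\{\kappa:S_1>0,\dots,S_k>0\}$ be the G\r{a}rding cone.

\begin{theorem}\label{foliation}
Let $v\in C^\infty(\bR^{n+1})$ have no critical points. Suppose that the principal curvatures of its level sets, with respect to $Dv/|Dv|$, lie in $\overline{K_k}$ and satisfy $S_k=0$.
\begin{enumerate}
\item If $k=2$ and $n\in\{3,4\}$, every component of every level set is a cylinder over a plane curve.
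\item If $k=n-1$, every level set has nonnegative principal curvatures, and at least two of them vanish at each point.
\end{enumerate}
\end{theorem}

The choice $v=u(x)-x_{n+1}$ covers entire graphs, with no condition on the growth of $u$. Part (2) is an elementary by-product of the proof.

\begin{remark}
We do not solve the Bernstein problem in full. Condition \eqref{growth} is not removed, so the conjecture of \cite{ACE} is obtained only under that condition. The work of Barbosa and do Carmo on cones \cite{BC} suggests that the critical dimension is $n=7$. Our method stops at $n=4$, for the reason given in Remark \ref{limit}.
\end{remark}

We now describe the difficulty. The method of \cite{SSY} combines stability with a differential inequality for the curvature. For \eqref{eq}, the usual choice is an inequality for $\log H$, such as the almost-Jacobi inequality of Shankar and Yuan \cite{SY} used in \cite{Wang}. It gives estimates of the form
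\[
\int VH^{2a}\eta^2\le C\int H^{2a+1}|\nabla\eta|^2 .
\]
These close only if $V\ge cH^3$, which fails wherever $A$ is nearly of rank one. In fact $H$ cannot be estimated at all, because a cylinder may be folded as sharply as one likes. The quantity that can be estimated is
\begin{equation}\label{psi}
\psi=\sqrt{V/H}\quad\text{on }U,\qquad \psi=0\quad\text{elsewhere}.
\end{equation}
It is comparable to the norm of the principal curvatures other than the largest one.

The proof has two ingredients. The first is a Jacobi inequality for $\theta=\frac13\log V$, with a constant that is good enough for the stability argument (Proposition \ref{jacobi}). The second is the choice of test function. The function built from $\theta$ alone is too large near the degenerate set, so there we replace it by a power of $\psi$. The switch creates a concave corner. This costs nothing, because the test function is differentiated only once (Proposition \ref{weighted}).

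The inequality for $\theta$ has precedents. For $n=3$ it corresponds, under the Legendre transform, to the theorem of Gleason and Wolff \cite{GW} that $\log|\det D^2h|$ is superharmonic, away from its poles, when $h$ is a harmonic function of three variables. For $n=4$ the transformed equation is no longer linear. Lyu \cite{Lyu} used a differential inequality for a cubic function of the Hessian, with a dimensional constant, to obtain global lower Hessian bounds for the degenerate $S_2$ equation. Here the value of the constant is decisive. Jacobi equations and integral estimates for higher mean curvatures were also used recently for austere graphs \cite{austere}, and Zhou \cite{Zhou} proved a gap theorem for \eqref{eq} when $\int|H|^n$ is small. For stable minimal hypersurfaces the volume growth hypothesis has now been removed in all relevant dimensions \cite{CL,CLMS,Mazet,HLW}.

Section \ref{prelim} contains the basic identities, and Section \ref{jacobisection} the two pointwise inequalities. The curvature estimate and Theorem \ref{main} are proved in Section \ref{estimatesection}, and Theorem \ref{foliation} in Section \ref{foliationsection}.

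\section{Preliminaries}\label{prelim}

We take $A=\nabla\nu$, so that spheres have positive curvatures for the outer normal. At a given point we use an orthonormal frame with $h_{ab}=\kappa_a\delta_{ab}$ and $\kappa_1\ge\dots\ge\kappa_n$. Then $F^{ab}=F_a\delta_{ab}$, where $F_a=H-\kappa_a$. We write
\[
L\varphi=F^{ab}\nabla_{ab}\varphi,\qquad
\langle\nabla\varphi,\nabla\zeta\rangle_F=F^{ab}\varphi_a\zeta_b,\qquad
|\nabla\varphi|_F^2=\langle\nabla\varphi,\nabla\varphi\rangle_F .
\]
By the Codazzi equations, $h_{abc}=\nabla_ch_{ab}$ is totally symmetric and $F^{ab}$ is divergence free. Equation \eqref{eq} says that $H^2=|A|^2$, and it implies
\begin{equation}\label{V}
\sum_aF_a\kappa_a=0,\qquad V=H^3-\tr A^3=\sum_aF_a\kappa_a^2 .
\end{equation}

\begin{lemma}\label{basic}
Suppose $S_2(\kappa)=0$ and $H=1$, and put $\varepsilon^2=\sum_{i\ge2}\kappa_i^2$. Then $0\le F_a\le2$ for all $a$, and
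\[
\bigl(1-2^{-1/2}\bigr)\varepsilon^2\le V\le2.
\]
Moreover, $V=0$ if and only if $A$ has rank one. If $V>0$, then every $F_a$ is positive.
\end{lemma}

\begin{proof}
Since $\sum\kappa_a^2=1$, we have $|\kappa_a|\le1$, and $\kappa_i\le2^{-1/2}$ for $i\ge2$. The bounds follow from \eqref{V}. Each of the conditions $V=0$ and $\min_aF_a=0$ is equivalent to $\kappa=(1,0,\dots,0)$.
\end{proof}

If $H=0$ at a point of a solution, then $A=0$ there. Thus $U$ is the set where $A$ has rank at least two, and $H\neq0$ on $U$.

\begin{lemma}\label{LV}
Let $n=4$, and consider a point of $U$ at which, after a dilation, $H=1$. For a fixed index $c$ put $t_a=h_{aac}$ and
\begin{equation}\label{Q}
X=\sum_at_a,\qquad
Q_c=F_ct_c^2+\sum_{a\ne c}(4F_a-F_c)t_a^2+F_cX^2 .
\end{equation}
Then $\theta=\frac13\log V$ satisfies
\begin{gather}
\sum_aF_at_a=0,\qquad \theta_c=\frac1V\sum_aF_a\kappa_at_a,\label{first}\\
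L\theta+V\ge\sum_cF_c\Bigl(\frac{Q_c}{V}-3\theta_c^2\Bigr).\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq} gives the first identity in \eqref{first}. The second follows from it, since $V_c=3\sum_a(1-\kappa_a^2)t_a=3\sum_aF_a(1+\kappa_a)t_a$.

Differentiate $H^2=|A|^2$ twice and use the commutation formula $h_{ccaa}=h_{aacc}+\kappa_c\kappa_a(\kappa_c-\kappa_a)$. With \eqref{V}, this gives
\[
Lh_{cc}=\sum_{a,b}h_{abc}^2-H_c^2-V\kappa_c .
\]
Applying $L$ to $V=H^3-\tr A^3$, we find
\begin{align*}
\tfrac13LV&=\sum_c(1-\kappa_c^2)Lh_{cc}+\sum_cF_c\Bigl(2H_c^2-\sum_{a,b}(\kappa_a+\kappa_b)h_{abc}^2\Bigr)\\
&=-V^2+\sum_cF_c\Bigl(\sum_{a,b}(1+\kappa_c-\kappa_a-\kappa_b)h_{abc}^2+F_cH_c^2\Bigr).
\end{align*}

We collect equal terms. Let $a,b,c$ be distinct, and let $d$ be the remaining index. Put
\[
s=\kappa_a+\kappa_b+\kappa_c=1-\kappa_d,\qquad q=\kappa_a^2+\kappa_b^2+\kappa_c^2=1-\kappa_d^2.
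\]
The total coefficient of $h_{abc}^2$ is
\[
2\sum_{e\in\{a,b,c\}}(1-\kappa_e)(1-s+2\kappa_e)=2(3-2s+s^2-2q)=6\kappa_d^2\ge0 .
\]
For $a\ne c$, the total coefficient of $h_{aac}^2$ is
\[
F_c(1+\kappa_c-2\kappa_a)+2F_aF_c=F_c(4F_a-F_c),
\]
and the coefficient of $h_{ccc}^2$ is $F_c^2$. Hence $\frac13LV+V^2\ge\sum_cF_cQ_c$. Since $L\theta=LV/(3V)-3|\nabla\theta|_F^2$, we obtain \eqref{second}.
\end{proof}

\section{The Jacobi inequality}\label{jacobisection}

Both propositions of this section are local and invariant under dilations. The case $n=3$ follows from the case $n=4$ by passing to $\Sigma\times\bR$, which changes neither $H$ nor $V$. In the proofs we therefore take $n=4$, and $H=1$ at the point considered.

\begin{proposition}\label{jacobi}
In the notation of Lemma \ref{LV},
\begin{equation}\label{key}
\frac{Q_c}{V}\ge\frac{64}{31}\,\theta_c^2\qquad\text{for every }c.
\end{equation}
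Consequently, every solution of \eqref{eq} with $n\in\{3,4\}$ satisfies
\begin{equation}\label{jacobiineq}
L\theta\ge-V-\frac{29}{31}|\nabla\theta|_F^2\qquad\text{on }U.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{second}, it suffices to prove \eqref{key}. The ordering of the curvatures plays no role here, so let $c=4$. For $j=1,2,3$ put
\[
y_j=F_j/F_4,\qquad d_j=4y_j-1,\qquad \ell_j=y_j(1-y_j).
\]
By \eqref{first}, $t_4=-\sum y_jt_j$, and so $X=\sum(1-y_j)t_j$. With $t=(t_1,t_2,t_3)$ we obtain
\[
Q_4=F_4\,t^TMt,\qquad V\theta_4=-\sum_aF_a^2t_a=F_4^2\,\ell\cdot t,
\]
where
\[
M=\diag(d_j)+yy^T+(\mathbf 1-y)(\mathbf 1-y)^T,\qquad \mathbf 1=(1,1,1)^T.
\]
Introduce the two parameters
\[
D=\frac3{F_4}-3,\qquad W=\frac{9V}{F_4^3}>0 .
\]
Then \eqref{key} is the statement that the matrix
\[
\widetilde M=M-\frac{64}{31}\cdot\frac9W\,\ell\ell^T
\]
is positive semidefinite.

We have $\sum_aF_a=\sum_aF_a^2=3$ and $\sum_aF_a^3=V+3$. Hence the elementary symmetric functions of $y_1,y_2,y_3$ are
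\begin{equation}\label{e}
e_1=D+2,\qquad e_2=\frac{D^2+3D+3}{3},\qquad e_3=\frac{W+D^3}{27}.
\end{equation}

\begin{claim}\label{det}
Put
\[
\Delta=2(8D+5)W+D^2(16D^2-8D-9),\qquad N=(16D+9)W+16D^4 .
\]
Then
\[
\det\widetilde M=\frac{2}{27\cdot31}\,G,\qquad\text{where}\quad G=15\Delta-\frac{16D^2N}{W}.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{det}]
Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. The Cauchy--Binet formula gives
\begin{align*}
\det M&=d_1d_2d_3+\sum\bigl(y_l^2+(1-y_l)^2\bigr)d_id_j+\sum(y_i-y_j)^2d_l,\\
\ell^T\adj(M)\ell&=\sum\ell_l^2d_id_j+\sum(y_i-y_j)^2\bigl(y_i^2y_j^2+(1-y_i)^2(1-y_j)^2\bigr)d_l+\prod(y_i-y_j)^2 .
\end{align*}
Both expressions are symmetric polynomials in $y$. For example, the first equals
\[
(32e_1-44)e_3+(18-4e_1)e_2-6e_1+2.
\]
Expanding and substituting \eqref{e}, we obtain
\begin{equation}\label{identities}
\det M=\frac{2\Delta}{27},\qquad \ell^T\adj(M)\ell=\frac{W\Delta+D^2N}{486}.
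\end{equation}
The claim follows from the identity $\det(M-\mu\ell\ell^T)=\det M-\mu\,\ell^T\adj(M)\ell$.
\end{proof}

\begin{claim}\label{positive}
We have $G>0$, unless $y$ is a permutation of $(\frac34,\frac14,\frac14)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{positive}]
If $D=0$, then $G=150W>0$. Suppose $D\ne0$. By \eqref{e},
\[
\sum_j\Bigl(y_j-\frac{e_1}3\Bigr)^2=\frac23(D+1),
\]
so $D=\rho^2-1$ for some real $\rho\ne\pm1$. When $e_1$ and $e_2$ are fixed, $e_3$ lies between the two values at which two of the $y_j$ coincide. These values are attained at
\[
3y=\bigl((\rho-1)^2,\ \rho^2+\rho+1,\ \rho^2+\rho+1\bigr)
\]
and at the same point with $-\rho$ in place of $\rho$. Therefore $W$ lies between $W(\rho)$ and $W(-\rho)$, where
\[
W(\rho)=(\rho^3-1)^2-(\rho^2-1)^3=(\rho-1)^2(3\rho^2+4\rho+2)\ge2D^2 .
\]

For fixed $D$, the function $G$ is affine in $W$ up to the term $-256D^6/W$. It is thus strictly concave for $W>0$. So it is enough to show that $G\ge0$ at $W=W(\rho)$ for all real $\rho\ne\pm1$, with equality only for $\rho=-\frac12$.

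At $W=W(\rho)$ the polynomials $\Delta$ and $N$ factor as
\[
\Delta=(\rho-1)^2(2\rho+1)^2P,\qquad N=(\rho-1)^2(2\rho+1)^2(P+q),
\]
where
\[
P=4\rho^4+4\rho^3+\rho^2-6\rho+3,\qquad q=2\rho^2+2\rho-1 .
\]
Since $0\le D^2/W\le\frac12$, it follows that
\[
G\ge(\rho-1)^2(2\rho+1)^2\min\{15P,\ 7P-8q\}.
\]
Finally,
\begin{align*}
P&=\bigl(2\rho^2+\rho-\tfrac32\bigr)^2+6\rho^2-3\rho+\tfrac34,\\
7P-8q&=7\bigl(2\rho^2+\rho-\tfrac32\bigr)^2+26\rho^2-37\rho+\tfrac{53}4 .
\end{align*}
The quadratics following the squares have discriminants $9-18$ and $1369-1378$. Both are negative, so $P>0$ and $7P-8q>0$. The value $\rho=-\frac12$ corresponds to $y=(\frac34,\frac14,\frac14)$.
\end{proof}

The vectors $\kappa\in\bR^4$ with $\sum\kappa_a=\sum\kappa_a^2=1$ form a two-dimensional sphere. Remove the four points where $V=0$ and the three exceptional points of Claim \ref{positive}. The remaining set is connected, and on it $\widetilde M$ is continuous and invertible.

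At $\kappa=(\frac12,\frac12,\frac12,-\frac12)$ we have $y_j=\frac13$ and $W=2$. There
\[
\widetilde M=\tfrac13I+\tfrac19\bigl(5-\tfrac{128}{31}\bigr)\mathbf 1\mathbf 1^T,
\]
which is positive definite. Hence $\widetilde M$ is positive definite on the whole connected set. By continuity it is positive semidefinite at the three exceptional points. This proves \eqref{key}.
\end{proof}

We next choose the weight. For $\tau\in(0,1)$, define on $U$ the locally Lipschitz function
\begin{equation}\label{w}
w=\frac34\min\Bigl\{\theta,\ \log\psi-\frac16\log\tau\Bigr\}.
\end{equation}
The second entry is the smaller one exactly where $V<\tau H^3$. Since $V\le2H^3$, we have
\begin{equation}\label{compare}
2^{-1/4}\psi^{3/2}\le e^{2w}\le\tau^{-1/4}\psi^{3/2},\qquad e^{2w}\le V^{1/2}.
\end{equation}

\begin{proposition}\label{weighted}
There are absolute constants $\tau,\delta\in(0,1)$ such that every solution of \eqref{eq} with $n\in\{3,4\}$ satisfies
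\begin{equation}\label{weightedineq}
L\theta+V+2\langle\nabla\theta,\nabla w\rangle_F-|\nabla w|_F^2\ge\delta\bigl(|\nabla\theta|_F^2+|\nabla w|_F^2\bigr)
\end{equation}
almost everywhere on $U$.
\end{proposition}

\begin{proof}
By \eqref{second}, it suffices to show for each $c$ that
\[
E_c:=\frac{Q_c}V-3\theta_c^2+2\theta_cw_c-w_c^2\ge\delta(\theta_c^2+w_c^2).
\]

At almost every point of $\{V\ge\tau H^3\}$ we have $w_c=\frac34\theta_c$. There \eqref{key} gives
\[
E_c\ge\Bigl(\frac{64}{31}-\frac{33}{16}\Bigr)\theta_c^2=\frac{\theta_c^2}{496},
\]
which is sufficient for any choice of $\tau$.

Now let $V<\tau H^3$, and recall that $H=1$ at our point. By Lemma \ref{basic}, $\varepsilon=O(\sqrt\tau)$. Let $i$ run over $2,3,4$, and write
\[
\kappa_i=\varepsilon\lambda_i,\qquad t_i=\varepsilon b_i,\qquad Y=\sum_i\lambda_ib_i,\qquad m^2=X^2+|b|^2 .
\]
Thus $|\lambda|=1$ and $Y^2\le|b|^2$. All implied constants below are absolute. Since $\kappa_1=\sqrt{1-\varepsilon^2}$,
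\[
F_1=\tfrac12\varepsilon^2+O(\varepsilon^4),\qquad F_i=1+O(\varepsilon),\qquad V=\varepsilon^2\bigl(\tfrac32+O(\varepsilon)\bigr).
\]
We have $t_1=X+O(\varepsilon m)$, and the first identity in \eqref{first} reads
\begin{equation}\label{trace}
\sum_it_i=\sum_i\kappa_it_i-F_1t_1=\varepsilon^2\bigl(Y-\tfrac12X+O(\varepsilon m)\bigr).
\end{equation}
The second identity in \eqref{first}, together with $H_c=X$, gives
\[
\theta_c=\tfrac13(X+2Y)+O(\varepsilon m),\qquad
w_c=\tfrac38(3\theta_c-X)=\tfrac34Y+O(\varepsilon m).
\]
Consequently,
\begin{equation}\label{E}
E_c=\frac{Q_c}V-\frac13X^2-\frac56XY-\frac{43}{48}Y^2+O(\varepsilon m^2).
\end{equation}

\emph{Case 1: $c=1$.} By \eqref{Q}, $Q_1=\varepsilon^2\bigl(X^2+4|b|^2+O(\varepsilon m^2)\bigr)$. Hence
\[
E_1=\frac13X^2-\frac56XY+\frac{85}{48}Y^2+\frac83\bigl(|b|^2-Y^2\bigr)+O(\varepsilon m^2).
\]
The form in $(X,Y)$ is positive definite, because $\frac13\cdot\frac{85}{48}>\bigl(\frac5{12}\bigr)^2$.

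\emph{Case 2: $c\ne1$.} We write \eqref{Q} as
\[
Q_c=F_c(X^2-t_1^2)+4F_1t_1^2+F_ct_c^2+\sum_{i\ne c}(4F_i-F_c)t_i^2 .
\]
By \eqref{trace},
\[
X^2-t_1^2=(X+t_1)\sum_it_i=\varepsilon^2\bigl(2XY-X^2+O(\varepsilon m^2)\bigr).
\]
Thus
\[
Q_c=\varepsilon^2\Bigl(X^2+2XY+b_c^2+3\sum_{i\ne c}b_i^2+O(\varepsilon m^2)\Bigr).
\]
Again by \eqref{trace}, $\sum_ib_i=O(\varepsilon m)$. There are two indices $i\neq c$, so $b_c^2\le2\sum_{i\ne c}b_i^2+O(\varepsilon m^2)$. It follows that
\begin{equation}\label{kato}
b_c^2+3\sum_{i\ne c}b_i^2\ge\frac53|b|^2-O(\varepsilon m^2).
\end{equation}
Inserting this in \eqref{E}, we get
\[
E_c\ge\frac13X^2+\frac12XY+\frac{31}{144}Y^2+\frac{10}9\bigl(|b|^2-Y^2\bigr)-O(\varepsilon m^2).
\]
The form in $(X,Y)$ is positive definite, because $\frac13\cdot\frac{31}{144}>\frac1{16}$.

In both cases $E_c\ge(c_0-C\varepsilon)m^2$ with an absolute constant $c_0>0$, while $\theta_c^2+w_c^2\le Cm^2$. The proposition follows on choosing first $\tau$ and then $\delta$ small.
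\end{proof}

\section{The curvature estimate}\label{estimatesection}

The following estimate is local, and it does not assume completeness or a growth condition.

\begin{theorem}\label{estimate}
Let $n\in\{3,4\}$, and let $\Sigma$ be a smooth stable immersed hypersurface of $\bR^{n+1}$ with zero scalar curvature. Then, for every nonnegative Lipschitz function $\eta$ with compact support in $\Sigma$,
\begin{equation}\label{mainestimate}
\int_\Sigma|H|\,\psi^{7/2}\eta^{7/2}\le C\int_\Sigma|H|\,|\nabla\eta|^{7/2},
\end{equation}
where $\psi$ is given by \eqref{psi} and $C$ is an absolute constant.
\end{theorem}

\begin{proof}
All integrals in the proof are taken over $U$. For $j\ge1$ let
\[
\chi_j(s)=\min\{1,\max\{0,s+j\}\}.
\]
Then $\chi_j(\theta)\eta$ is Lipschitz and has compact support in $U$. The first claim will allow us to remove the factor $\chi_j(\theta)$.

\begin{claim}\label{finite}
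The integral $\int V^{1/2}|\nabla\theta|_F^2\,\eta^2$ is finite.
\end{claim}

\begin{proof}[Proof of Claim \ref{finite}]
Multiply \eqref{jacobiineq} by $e^{3\theta/2}\chi_j(\theta)\eta^2$ and integrate by parts. The term containing $\chi_j'\ge0$ has the favorable sign, and $\frac32-\frac{29}{31}>\frac12$. Since $e^{3\theta/2}=V^{1/2}$, we obtain
\[
\frac12\int V^{1/2}\chi_j\eta^2|\nabla\theta|_F^2\le\int V^{3/2}\eta^2+2\int V^{1/2}\chi_j\eta\,|\nabla\theta|_F|\nabla\eta|_F .
\]
By Young's inequality, the left side is bounded independently of $j$. Now let $j\to\infty$.
\end{proof}

\begin{claim}\label{compact}
For every Lipschitz function $\zeta$ with compact support in $U$,
\[
\int Ve^{2w}\zeta^2\le C\int e^{2w}|\nabla\zeta|_F^2 .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{compact}]
Multiply \eqref{weightedineq} by $e^{2w}\zeta^2$ and integrate the term $L\theta$ by parts. The terms containing $\langle\nabla\theta,\nabla w\rangle_F$ cancel, and we are left with
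\[
\delta\int e^{2w}\zeta^2\bigl(|\nabla\theta|_F^2+|\nabla w|_F^2\bigr)
\le\int e^{2w}\zeta^2\bigl(V-|\nabla w|_F^2\bigr)-2\int e^{2w}\zeta\langle\nabla\theta,\nabla\zeta\rangle_F .
\]
By approximation, \eqref{stable} applies to $\varphi=e^w\zeta$. It gives
\begin{equation}\label{usestable}
\int e^{2w}\zeta^2\bigl(V-|\nabla w|_F^2\bigr)\le2\int e^{2w}\zeta\langle\nabla w,\nabla\zeta\rangle_F+\int e^{2w}|\nabla\zeta|_F^2 .
\end{equation}
Combining the two inequalities and using Young's inequality, we find
\[
\int e^{2w}\zeta^2|\nabla w|_F^2\le C\int e^{2w}|\nabla\zeta|_F^2 .
\]
Substituting this back into \eqref{usestable} proves the claim.
\end{proof}

Take $\zeta=\chi_j(\theta)\eta$ in Claim \ref{compact}. Since $e^{2w}\le V^{1/2}$ by \eqref{compare},
\[
\int Ve^{2w}\chi_j^2\eta^2\le C\int e^{2w}|\nabla\eta|_F^2+C\int_{\{\theta\le1-j\}}V^{1/2}|\nabla\theta|_F^2\,\eta^2 .
\]
By Claim \ref{finite}, the last term tends to zero as $j\to\infty$. We now use \eqref{compare}, the identity $V=H\psi^2$ and the bound $F_a\le2H$ to conclude that
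\[
\int H\psi^{7/2}\eta^2\le C\int H\psi^{3/2}|\nabla\eta|^2 .
\]
Replace $\eta$ by $\eta^{7/4}$. H\"older's inequality then gives
\[
\int H(\psi\eta)^{7/2}\le C\Bigl(\int H(\psi\eta)^{7/2}\Bigr)^{3/7}\Bigl(\int H|\nabla\eta|^{7/2}\Bigr)^{4/7}.
\]
The left side is finite, because $\psi\le\sqrt2\,H$. This proves \eqref{mainestimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eta$ equal to $1$ on $B_{R/2}$ and to $0$ outside $B_R$, with $|\nabla\eta|\le2/R$. By completeness, $\eta$ has compact support. Theorem \ref{estimate} gives
\[
\int_{B_{R/2}}|H|\psi^{7/2}\le CR^{-7/2}\int_{B_R}|H| .
\]
By \eqref{growth}, $\psi$ vanishes identically, so $U$ is empty. By Lemma \ref{basic}, $A$ has rank at most one everywhere, and hence $\Sigma$ is flat. The theorem of Hartman and Nirenberg \cite{HN} states that a complete flat hypersurface of Euclidean space is a cylinder over a plane curve.
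\end{proof}

\begin{remark}\label{limit}
Suppose that the exponent $\frac34$ in \eqref{w} is replaced by $a$, in dimension $n$. The constant $\frac53$ in \eqref{kato} becomes $1+\frac2{n-1}$, and the form in Case 2 is positive definite exactly when
\[
2a^2<2a-1+\frac{2}{n-1}.
\]
For $n=4$ this allows $a=\frac34$, which exceeds the value $\frac{n-3}2$ required by the growth rate $R^{n-1}$. For $n\ge5$ there is no solution. The obstruction to our argument therefore lies in the region where $A$ is nearly of rank one.
\end{remark}

\section{Foliations}\label{foliationsection}

Let $v$ be as in Theorem \ref{foliation}, and put
\[
\Sigma_t=\{v=t\},\qquad \nu=Dv/|Dv|,\qquad u=1/|Dv|.
\]
The level sets move with normal velocity $u$. Let $T_j=\partial S_{j+1}/\partial A$ be the Newton tensors, with $T_{-1}=0$ and $S_{-1}=0$. They are divergence free, with $\tr T_j=(n-j)S_j$ and $\tr(T_jA)=(j+1)S_{j+1}$. Since $\kappa\in\overline{K_k}$, they are positive semidefinite for $j\le k-1$. Reilly's formula \cite{Reilly} for the normal variation is
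\begin{equation}\label{reilly}
\partial_tS_j=-T_{j-1}^{ab}\nabla_{ab}u-\bigl(S_1S_j-(j+1)S_{j+1}\bigr)u .
\end{equation}
In this section, $\mathbf B_R$ denotes a Euclidean ball in $\bR^{n+1}$.

\begin{lemma}\label{leaf}
For all $t$ and $R$,
\[
\int_{\Sigma_t\cap\mathbf B_R}S_{k-1}\le C(n)R^{n+1-k}.
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\mathbf B_{2R})$ be nonnegative and equal to $1$ on $\mathbf B_R$, with $|D\eta|\le C/R$ and $|D^2\eta|\le C/R^2$. On $\Sigma_t$ we have $\nabla_{ab}\eta=D^2_{ab}\eta-\eta_\nu h_{ab}$. So \eqref{reilly} and an integration by parts give, for $1\le j\le k$,
\begin{equation}\label{variation}
\frac d{dt}\int_{\Sigma_t}S_{j-1}\eta=\int_{\Sigma_t}\bigl(jS_j\eta+jS_{j-1}\eta_\nu-T_{j-2}^{ab}D^2_{ab}\eta\bigr)u .
\end{equation}

Put $I_j(R)=\int_{\mathbf B_R}S_j\,dx$. Integrating \eqref{variation} over $t\in\bR$ and using the coarea formula, we obtain
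\[
I_j(R)\le CR^{-1}I_{j-1}(2R)+CR^{-2}I_{j-2}(2R).
\]
Since $I_0(R)=CR^{n+1}$, induction gives $I_j(R)\le CR^{n+1-j}$.

Finally, integrate \eqref{variation} with $j=k$ from $t$ to $\infty$. As $S_k=0$, this yields
\[
\int_{\Sigma_t}S_{k-1}\eta\le CR^{-1}I_{k-1}(2R)+CR^{-2}I_{k-2}(2R)\le CR^{n+1-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
Put $V_k=-(k+1)S_{k+1}$. Since $S_k=0$, we have $V_k=\tr(T_{k-1}A^2)\ge0$. By \eqref{reilly}, the positive function $u$ satisfies
\[
T_{k-1}^{ab}\nabla_{ab}u+V_ku=0.
\]
Multiplying by $\varphi^2/u$ and integrating by parts, we get
\begin{equation}\label{stablek}
\int_{\Sigma_t}V_k\varphi^2\le\int_{\Sigma_t}T_{k-1}^{ab}\varphi_a\varphi_b
\end{equation}
for every compactly supported Lipschitz function $\varphi$.

Let $k=2$ and $n\le4$. Each component of $\Sigma_t$ is closed in $\bR^{n+1}$, hence complete, and it is stable by \eqref{stablek}. Geodesic balls are contained in Euclidean balls of the same radius, so Lemma \ref{leaf} gives $\int_{B_R}H\le CR^3$ for $R\ge1$. Part (1) now follows from Theorem \ref{main}.

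Let $k=n-1$. Lemma \ref{leaf} gives $\int_{\Sigma_t\cap\mathbf B_R}\tr T_{k-1}\le CR^2$. In \eqref{stablek} take
\[
\varphi=\min\Bigl\{1,\ \Bigl(2-\frac{\log|x|}{\log R}\Bigr)_+\Bigr\}.
\]
Summing over dyadic annuli shows that the right side is at most $C/\log R$. Letting $R\to\infty$, we find $V_k=0$. Thus $S_{n-1}=S_n=0$, and at least two principal curvatures vanish at each point. All elementary symmetric functions of the remaining $n-2$ curvatures are nonnegative, so these curvatures are nonnegative. This proves part (2).
\end{proof}

\end{document}
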